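# THE CROSSING NUMBER OF SEIFERT SURFACES OF ALTERNATING KNOTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the crossing number of the standard Seifert surface of every alternating knot $K$ of genus one. It equals $\lceil c(K)/2\rceil$. This includes every plumbing of a twisted annulus with a Hopf band. For alternating knots of arbitrary genus $g$, we show that the least crossing number of a minimal genus Seifert surface is $c(K)/2+O(g)$, and that the order of the error term cannot be improved.

**Contents.** 1. Introduction · 2. Ribbon diagrams and pretzel surfaces · 3. Special alternating knots · 4. The Casson invariant of curves on a genus one surface · 5. Double twist knots · 6. Arbitrary genus · 7. Questions

## 1. Introduction

Take a diagram of a spatial graph and thicken it in the projection plane. The result is an orientable surface in 3-space, and every Seifert surface $\Sigma$ arises this way up to isotopy. We call such a flat picture a *ribbon diagram* of $\Sigma$, and the graph its *spine*. The *crossing number* $c(\Sigma)$ is the least number of crossings of the spine in a ribbon diagram of $\Sigma$.

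Minimal projections of Seifert surfaces were recently studied in [MP]. It is pointed out there that finding the crossing number is a non-trivial problem already in genus one, even for a highly twisted annulus with a Hopf band plumbed to it. A bound from the Jones polynomial settles the surface of the positive twist knot $7_2$. The methods of Kalfagianni and Lee [KL] give bounds for certain Whitehead doubles.

The difficulty is that a surface has infinitely many spines, and a diagram may use any of them. If the Seifert form is definite, linking numbers single out the economical spines. If it is indefinite, they do not. Consider the plumbing $\Sigma(a,b)$ of two unknotted annuli with $a$ and $-b$ full twists, where $a,b\ge1$. By the reduction theory of binary forms, its Seifert form also belongs to a surface with $O(\sqrt{ab})$ crossings. We will see that nevertheless $c(\Sigma(a,b))=a+b$.

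Up to mirroring, the alternating knots of genus one are the pretzel knots $P(p_1,p_2,p_3)$ with all $p_i>0$ odd, and the double twist knots $C(2a,2b)=\partial\Sigma(a,b)$; see [St1]. Seifert's algorithm on these diagrams gives what we call their *standard surfaces*.

**Theorem 1.1.** *Let $\Sigma$ be the standard surface of an alternating knot $K$ of genus one. Then*
$$c(\Sigma)=\lceil c(K)/2\rceil .$$

The proof rests on a closed formula for the Casson invariant of all non-separating curves on $\Sigma(a,b)$. It confines the spines of small diagrams to a family whose relevant cycles are torus knots.

In higher genus we do not obtain the exact value, but we find it up to an error independent of the crossing number.

**Theorem 1.2.** *There is a constant $C$ such that for every alternating knot $K$ of genus $g\ge1$:*

1. *every genus $g$ Seifert surface $\Sigma$ of $K$ satisfies $c(\Sigma)\ge c(K)/2-15g+7$;*
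2. *some genus $g$ Seifert surface $\Sigma$ of $K$ satisfies $c(\Sigma)\le c(K)/2+Cg$.*

The paper is organized as follows. In §2 we construct the diagrams which will turn out to be minimal. In §3 we treat special alternating knots. This covers the pretzel knots, and shows that an error linear in $g$ is necessary in Theorem 1.2. In §4 we compute the Casson invariants, and in §5 we complete the proof of Theorem 1.1. Theorem 1.2 is proved in §6. We close with some questions in §7.

**Notation.** For a knot $K$, we write $c(K)$ for the crossing number and $\operatorname{br}(K)$ for the braid index. The Casson invariant $v_2$ is normalized to be $0$ on the unknot and $1$ on the trefoil. $V$ and $P$ are the Jones and HOMFLY polynomials, with $P=2v^2-v^4+v^2z^2$ on the positive trefoil.

For a knot diagram, $c_\pm$ are the numbers of positive and negative crossings. We put $c=c_++c_-$ and $w=c_+-c_-$. For $\gamma\in H_1(\Sigma)$, the self-linking number $\operatorname{lk}(\gamma,\gamma^+)$ is denoted by $q(\gamma)$. Twists of a band are signed so that a positive full twist adds $1$ to the self-linking of its core. Note that $c(\Sigma)$ is unchanged by mirroring.

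## 2. Ribbon diagrams and pretzel surfaces

Deleting hanging edges and splitting vertices creates no crossings. So we always take the spine to be trivalent. For a genus $g$ Seifert surface of a knot it then has $4g-2$ vertices.

Orient the edges, and write $x_e$ for the coefficient of an edge $e$ in $x\in H_1(\Sigma)$. With $y^+$ pushed towards the viewer, counting the crossings of $x$ over $y^+$ gives
$$\operatorname{lk}(x,y^+)=\sum \varepsilon\, x_e\,y_f . \tag{1}$$
The sum runs over the crossings of the spine, $e$ is the upper edge, $f$ the lower edge, and $\varepsilon$ the sign. In particular, a cycle $\gamma$ of the spine inherits a knot diagram with
$$c_+(\gamma)-c_-(\gamma)=q(\gamma). \tag{2}$$

In genus one the spine is a theta graph, since a handcuff graph thickens to a planar surface. Its three cycles can be oriented to have sum zero, and any two of them form a basis of $H_1(\Sigma)$.

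**Lemma 2.1.** *Let $\gamma,\gamma'$ be cycles, possibly equal, in a diagram of a theta graph with $N$ crossings. Then $N\ge c_+(\gamma)+c_-(\gamma')$.*

**Proof.** This is clear for $\gamma=\gamma'$. A crossing belonging to two different cycles is a self-crossing of their common edge, so it has the same sign in both. Hence no crossing is counted twice. ∎

We use two elementary moves on surfaces.

- A full twist of a band can be replaced by a flat curl with one crossing.
- A trivalent vertex can be *turned over*, by rotating it through $\pi$ about one of its edges. This creates one crossing between the other two edges, of either sign we like, and a half twist in each of the three bands.

For $t_1,t_2,t_3\in\mathbb Z+\frac12$, let $\Pi(t_1,t_2,t_3)$ be the pretzel surface made of two discs and three bands with $t_i$ full twists. The cycle through bands $i$ and $j$ has self-linking $t_i+t_j$. Up to mirroring, the standard surface of $P(p_1,p_2,p_3)$ is $\Pi(\frac{p_1}2,\frac{p_2}2,\frac{p_3}2)$. Moreover,
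$$\Sigma(a,b)=\Pi(a-\tfrac12,\ \tfrac12,\ -b-\tfrac12),$$
where the two discs and the middle band form the plumbing square.

**Lemma 2.2.** *We have*
$$c(\Pi(t_1,t_2,t_3))\le 1+|t_1-\tfrac12|+|t_2-\tfrac12|+|t_3+\tfrac12| .$$
*In particular, $c(\Sigma)\le\lceil c(K)/2\rceil$ in Theorem 1.1.*

**Proof.** Turn one vertex over about the third band, so that the new crossing is positive in the cycle through the first two bands. The self-linking numbers of the three cycles are preserved. Hence the bands now carry $t_1-\frac12$, $t_2-\frac12$ and $t_3+\frac12$ full twists. Replace these by curls.

For the standard surfaces we obtain $(p_1+p_2+p_3+1)/2$ and $a+b$ crossings, respectively. By [Ka, Mu, Th], the knots have crossing numbers $p_1+p_2+p_3$ and $2a+2b$. ∎

## 3. Special alternating knots

The definite case needs only linking numbers. It contains the example $7_2$, for which the Jones polynomial is used in [MP]. The main work of this paper concerns the indefinite case.

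**Proposition 3.1.** *Let $\Sigma$ be the canonical surface of a reduced special alternating knot diagram with $c$ crossings and genus $g$. Then $c(\Sigma)\ge(c+g)/2$.*

**Proof.** The surface is a checkerboard surface whose $c$ bands are all half twisted in the same sense. After mirroring, $q(x)=\frac12\sum_h x_h^2$, where $x_h$ is the algebraic number of times $x$ runs through the band $h$.

Consider any ribbon diagram of $\Sigma$, with $N$ crossings. Choose a class in $H_1(\Sigma;\mathbb Z_2)$ uniformly at random. It is represented by a union of disjoint cycles of the spine. Orient these in any way, obtaining an integral class $x$ with $|x_e|\le1$ on all edges of the spine.

As the knot diagram is reduced, no band $h$ separates $\Sigma$. So $x_h$ is odd with probability $\frac12$, and the mean of $q(x)$ is at least $c/4$.

On the other hand, each edge of the spine defines a linear form on $H_1(\Sigma;\mathbb Z_2)$. By (1), every crossing contributes at most $\frac12$ to the mean of $q(x)$. It contributes at most $\frac14$ if the forms of its two edges are linearly independent.

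Again by (1), the intersection form modulo $2$ is the sum of the forms $x_ey_f+x_fy_e$ over all crossings. Each summand has rank at most $2$, and vanishes unless the two edge forms are independent. The sum has rank $2g$, so there are at least $g$ crossings of the independent kind. Therefore $c/4\le N/2-g/4$. ∎

For $g=1$ this proves Theorem 1.1 for the pretzel knots. For the knots $T(2,2g+1)$, whose minimal genus surface is unique, it shows that the term $Cg$ in Theorem 1.2 cannot be replaced by $o(g)$.

## 4. The Casson invariant of curves on a genus one surface

Let $\Sigma$ be a genus one Seifert surface of a knot. Each primitive class in $H_1(\Sigma)$ is represented by a simple closed curve, unique up to isotopy on $\Sigma$. We identify the class with this knot.

The next relation is a form of a known consequence of the Kauffman bracket relation and the low order terms of $V$ (for the latter see [Mk]). We include its short proof.

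**Lemma 4.1.** *Let $\alpha,\beta$ be a basis of $H_1(\Sigma)$, and put $h=q(\alpha+\beta)-q(\alpha)-q(\beta)$. Then*
$$v_2(\alpha+\beta)+v_2(\alpha-\beta)=2v_2(\alpha)+2v_2(\beta)+\frac{h^2-1}{8}.$$

**Proof.** Let $\alpha$ and $\beta$ meet in one point. Pushing them apart in the two possible ways gives links $L_+$ and $L_-$ which differ by a crossing change. Their linking numbers are $\lambda$ and $\lambda-1$, where $h=2\lambda-1$. The two smoothings of the crossing are the knots $\alpha\pm\beta$. After normalizing by the writhes, the bracket relation reads
$$V_{L_+}=-t^{1/2}\,V_{\alpha+\beta}-t^{3\lambda-1/2}\,V_{\alpha-\beta}. \tag{3}$$

Put $t=e^s$. For a knot, $V=1-3v_2s^2+O(s^3)$. For a link with components $\alpha,\beta$ and linking number $\lambda$,
$$V=-2-3\lambda s+\bigl(6v_2(\alpha)+6v_2(\beta)-3\lambda^2-\tfrac14\bigr)s^2+O(s^3).$$
Indeed, this holds for the split link, and by the skein relation it persists under crossing changes between the components.

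Comparing the coefficients of $s^2$ in (3), we get
$$v_2(\alpha+\beta)+v_2(\alpha-\beta)=2v_2(\alpha)+2v_2(\beta)+\tfrac12\lambda(\lambda-1).$$
This is the assertion. ∎

On $\Sigma(a,b)$ we use the cores of the two annuli as a basis. We orient them so that
$$q(x,y)=ax^2+xy-by^2 .$$

A curve $(1,y)$ runs only once through the first band, so its knot type does not depend on $a$. For $a=0$ the surface lies on an unknotted torus, as a neighbourhood of a meridian and a longitude of framing $-b$. The same argument applies with the two bands exchanged. Hence
$$(1,y)=T(y,\,1-by),\qquad (x,\pm1)=T(x,\,ax\pm1). \tag{4}$$
Here the torus knot $T(p,r)$ is positive if $pr>0$ and negative if $pr<0$.

**Proposition 4.2.** *Every primitive class $(x,y)$ on $\Sigma(a,b)$ satisfies*
$$24\,v_2(x,y)=\bigl(q(x,y)-a+b\bigr)^2+(a^2-1)(x^2-1)+(b^2-1)(y^2-1)-1. \tag{5}$$

**Proof.** Put $F=24v_2-q^2-(1-2ab)$. For any basis $\alpha,\beta$ we have $q(\alpha\pm\beta)=q(\alpha)+q(\beta)\pm h$. The discriminant $h^2-4q(\alpha)q(\beta)$ equals $4ab+1$. By Lemma 4.1,
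$$
\begin{aligned}
&F(\alpha+\beta)+F(\alpha-\beta)-2F(\alpha)-2F(\beta)\\
&\qquad=3(h^2-1)-\bigl(4q(\alpha)q(\beta)+2h^2\bigr)+2(1-2ab)=0 .
\end{aligned}
$$
So $F$ obeys the parallelogram law on bases.

Subtracting $q^2+(1-2ab)$ from the right side of (5) leaves
$$-2(a-b)q+(a^2-1)x^2+(b^2-1)y^2 .$$
This is a quadratic form, so it obeys the same law.

An even function on primitive classes which obeys this law is determined by its values at $(1,0)$, $(0,1)$ and $(1,1)$. The reason is that any two Farey triangles are joined by a chain of adjacent ones; compare [Co, Lecture 1]. By (4) these three classes are unknots, and both sides of (5) vanish on them. ∎

## 5. Double twist knots

We need two estimates for knot diagrams. The first is the inequality $v_2\le c^2/8$ of Polyak and Viro [PV], with the signs of the crossings retained.

**Lemma 5.1.** *Every knot diagram satisfies $16\,v_2\le c^2+w^2$.*

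**Proof.** Choose a base point. Let $O$ and $U$ be the sets of crossings first met as an overpass and as an underpass, respectively. By [PV], $v_2$ is the sum of the products of signs $\varepsilon_i\varepsilon_j$ over the pairs met in the order $i,j,i,j$, with $i\in O$ and $j\in U$. Mirroring gives the same formula with $O$ and $U$ interchanged. Add the two formulas and drop the negative terms. With subscripts denoting signs, we get
$$2v_2\le |O_+||U_+|+|O_-||U_-|\le\frac{c_+^2+c_-^2}{4}=\frac{c^2+w^2}{8}.\qquad∎$$

**Lemma 5.2.** *Every diagram of $T(p,r)$, with $p,r\ge1$, has $c_+\ge(p-1)(r-1)$. The inequality is strict if $p,r\ge2$.*

**Proof.** We may assume $p,r\ge2$. For a diagram with $s$ Seifert circles, Morton [Mo] proved
$$\max\deg_vP\le w+s-1,\qquad \max\deg_zP\le c-s+1 .$$
So the sum of the two degrees is at most $2c_+$. For $T(p,r)$ they are $(p-1)(r-1)+2\min(p,r)-2$ and $(p-1)(r-1)$, respectively [J]. ∎

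**Proof of Theorem 1.1.** It remains to show $c(\Sigma(a,b))\ge a+b$. Mirroring interchanges $a$ and $b$, so let $a\ge b$. Take a ribbon diagram of $\Sigma(a,b)$ with $N$ crossings.

If $a=b=1$, then $q$ is odd on every primitive class. By (2), each of the three cycles has a crossing. A crossing belongs to at most two cycles, so $N\ge2$.

From now on let $a\ge2$, and suppose that
$$N\le n:=a+b-1 .$$

*Step 1. Every cycle $(x,y)$ of the spine has $|x|\le2$.*

Suppose $|x|\ge3$, and write $q=q(x,y)$. By (2), $|q|\le n$. If $|y|\le1$, then $q\ge9a-3-b>n$. So $|y|\ge2$. Proposition 4.2 and Lemma 5.1 give
$$8(a^2-1)+3(b^2-1)-1\ \le\ \tfrac32n^2+\tfrac32q^2-(q-a+b)^2 .$$
The right side is convex in $q$. Since $a\ge b$, its maximum on $[-n,n]$ is attained at $q=n$, and equals $3n^2-(2b-1)^2$. Expanding, we find
$$(5a^2-6ab+4b^2)+(6a+2b)\le14 .$$
The first bracket is positive and the second is at least $14$. This is a contradiction.

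The first coordinates of the three cycles are pairwise coprime, and sum to zero for suitable orientations. So their absolute values are $0,1,1$ or $1,1,2$. In either case the spine has two cycles of the form
$$\gamma=(1,\epsilon k),\qquad \gamma'=(1,\epsilon(k+1)),\qquad k\ge0,\ \ \epsilon=\pm1 .$$
The third cycle $\gamma''$ is $(0,1)$ or $(2,\epsilon(2k+1))$.

*Step 2. The case $k=0$.*

If $\gamma''=(0,1)$, then (2) gives $c_+(\gamma)\ge a$ and $c_-(\gamma'')\ge b$.

Otherwise $\gamma''=(2,\epsilon)$, which is the non-trivial positive torus knot $T(2,2a+\epsilon)$. Lemma 5.2 gives $c_+(\gamma'')\ge2a+\epsilon$. By (2),
$$c_-(\gamma')\ge-q(1,\epsilon)=b-a-\epsilon .$$

In both cases Lemma 2.1 yields $N\ge a+b$.

*Step 3. The case $k\ge1$, with $(b,k,\epsilon)\ne(1,1,1)$.*

By (4), $\gamma$ and $\gamma'$ are the mirror images of $T(k,bk-\epsilon)$ and $T(k+1,bk+b-\epsilon)$. The second of these is non-trivial. Lemma 5.2 gives
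$$c_-(\gamma)\ge(k-1)(bk-\epsilon-1),\qquad c_-(\gamma')\ge k(bk+b-\epsilon-1)+1 .$$
Since $q(\gamma)=a-k(bk-\epsilon)$, equation (2) turns the first estimate into
$$c_+(\gamma)\ge a-(bk-\epsilon)-(k-1).$$
By Lemma 2.1,
$$N\ \ge\ c_+(\gamma)+c_-(\gamma')\ \ge\ a+b+(k-1)\bigl(b(k+1)-2-\epsilon\bigr)\ \ge\ a+b .$$

*Step 4. The case $b=k=\epsilon=1$.*

Here $q(\gamma)=a$. If $\gamma''=(0,1)$, then $q(\gamma'')=-1$, and Lemma 2.1 gives $N\ge a+1$. If $\gamma''=(2,3)$, then $N\ge q(\gamma'')=4a-3\ge a+1$.

Every case contradicts $N\le a+b-1$. ∎

**Corollary 5.3.** *The plumbing of an unknotted annulus with $m\neq0$ full twists and a Hopf band of either sign has crossing number $|m|+1$.*

**Proof.** Up to mirroring, the surface is $\Sigma(|m|,1)$ or $\Pi(|m|-\frac12,\frac12,\frac12)$. ∎

## 6. Arbitrary genus

The lower bound in Theorem 1.2 comes from the braid index. We adapt to ribbons the construction by which Bae and Park [BP] bound the arc index of a link. For unframed spatial graphs this was done in [LNO].

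**Proposition 6.1.** *If $\Sigma$ is a Seifert surface of genus $g\ge1$ for a knot $K$, then*
$$\operatorname{br}(K)\le c(\Sigma)+14g-6 .$$

**Proof.** Take a ribbon diagram with $N=c(\Sigma)$ crossings. Let $G$ be the underlying plane graph, with crossings regarded as 4-valent vertices.

*Simplifying the diagram.* If $G$ has a bridge, then $\Sigma$ is a boundary connected sum of two surfaces of smaller positive genus, and the crossings are divided between them. The claim follows by induction on $g$, since the braid index is subadditive. So assume that $G$ has no bridge.

Then every cut point of $G$ is a nugatory crossing. Remove such a crossing by turning over one of its sides. This creates two half twists and leaves $G$ bridgeless. After $k$ such steps, $G$ has no cut point.

Next turn over each trivalent vertex which now lies face down. This creates no cut point. By orientability, each band now has an integral number of full twists. We have obtained a 2-connected loopless plane graph with at most
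$$(N-k)+2(4g-2)$$
vertices, including crossings. Its bands carry at most $k+\frac32(4g-2)$ full twists in total.

*Ordering the vertices.* By [LEC], we can order the vertices so that the first and the last are trivalent, and every other vertex has both an earlier and a later neighbour. Then all initial and all final segments of the order span connected subgraphs.

Consequently, the projection sphere can be swept by concentric circles which pass the vertices one at a time. The incoming edges of each vertex are consecutive on the circle. Except at the first and last vertex, there is at least one incoming and one outgoing edge.

*Braiding the surface.* We keep the swept part of $\Sigma$ in the following form. It is a stack of horizontal discs, all facing up, whose rims are joined by half-twisted vertical bands. In addition, flat *ribbons* run radially from the rims to the sweeping circle. All bands and ribbons occupy different angles. Four operations preserve this form.

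- *Split.* Divide a ribbon lengthwise into two.
- *Join.* Connect the ends of two ribbons on different discs, with no ribbon or band at an angle between them, by a flat U-turn. The result is a half-twisted band.
- *Lift.* Insert a flat zigzag into a ribbon, and enlarge its second bend to a new top or bottom disc. The first bend becomes a band. We may place this band on either side of the continuing ribbon. The two choices give bands of opposite signs.
- *Swing.* Rotate a ribbon of the top (bottom) disc over (under) ribbons and bands not attached to that disc.

Only a lift adds a disc. We start with one disc for the first vertex, and pass the other vertices as follows.

- At a crossing with one incoming edge, the transverse strand is a new top or bottom disc with two ribbons.
- At a crossing with two incoming edges, lift the overpassing ribbon to the top, with its band on the side away from the other ribbon. Then swing it across.
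- At a crossing with three incoming edges, the outer two belong to the same strand. Lift one of them to the top or bottom, as required. Swing it across the middle ribbon, and join it to the other.
- At a trivalent vertex with one incoming edge, split.
- At a trivalent vertex with two incoming edges, split one ribbon. Lift the other, swing it up to the nearer half, and join.
- At the last vertex, first merge two ribbons as in the preceding case. Then lift, swing and join once more.

Each vertex costs at most one disc, except the last, which costs two.

A full twist also costs one disc. Lift the ribbon concerned, and reverse the sign of the new band. The two kinds of lift give the two signs of the twist.

In the end $\Sigma$ is a braided surface in the sense of [Ru]. The number of its discs is at most
$$(N-k)+2(4g-2)+1+k+\tfrac32(4g-2)=N+14g-6 .$$
Its boundary is a closed braid with one strand for each disc. ∎

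For the upper bound we use the following description of diagrams of given genus. A $\bar t_2'$ move replaces a crossing by three crossings in a reversely oriented twist.

**Theorem 6.2** ([St1], [STV]; see [St2, §2]). *Up to flypes, every reduced alternating knot diagram of genus $g\ge1$ is obtained by $\bar t_2'$ moves from an alternating diagram of genus $g$ with at most $12g-6$ crossings.*

**Proof of Theorem 1.2.** (1) Since $K$ is alternating, $\operatorname{span}V=c(K)$ [Ka, Mu, Th], and an alternating diagram of $K$ has genus $g$. Morton's inequalities [Mo] give $\max\deg_zP\le2g$ and $\operatorname{span}_vP\le2\operatorname{br}(K)-2$. From $V(t)=P(t,\,t^{1/2}-t^{-1/2})$ we conclude that
$$c(K)\le\operatorname{span}_vP+\max\deg_zP\le2\operatorname{br}(K)-2+2g .$$
Now apply Proposition 6.1.

(2) First consider the canonical surface $\Sigma_0$ of any knot diagram with $c_0$ crossings. Build each Seifert disc from a vertical collar over its circle and a horizontal cap. Shrink the disc to its collar with a short piece removed.

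Then $\Sigma_0$ is a ribbon neighbourhood of an embedded plane graph with $2c_0$ vertices, each of valence at most three. The twisting of every edge relative to the plane is universally bounded. Lay the vertices flat and face up, and replace full twists by curls. This gives $c(\Sigma_0)\le C'c_0$ for a universal constant $C'$.

By Theorem 6.2, some reduced alternating diagram of $K$ arises from a diagram with $c_0\le12g-6$ crossings by $(c(K)-c_0)/2$ moves $\bar t_2'$. Each move inserts one full twist into a band of the canonical surface, and so costs one curl. The resulting genus $g$ surface satisfies
$$c(\Sigma)\le c(K)/2+12C'g .\qquad∎$$

## 7. Questions

Our argument does not cover the non-alternating pretzel surfaces. On these, the curves which take the place of $(1,y)$ need not be torus knots.

**Question 7.1.** Let the $t_i$ have mixed signs, with all $|t_i|\ge\frac32$. Is $c(\Pi(t_1,t_2,t_3))$ the sum of the two largest $|t_i|$?

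Lemma 2.2 gives this sum as an upper bound, after a suitable permutation and mirroring.

**Question 7.2.** Do all minimal genus Seifert surfaces of an alternating knot of genus $g$ have the same crossing number, up to an error depending only on $g$?

## References

[BP] Y. Bae and C.-Y. Park, *An upper bound of arc index of links*, Math. Proc. Cambridge Philos. Soc. **129** (2000).

[Co] J. H. Conway, *The Sensual (Quadratic) Form*, Carus Math. Monographs 26, 1997.

[J] V. F. R. Jones, *Hecke algebra representations of braid groups and link polynomials*, Ann. of Math. **126** (1987).

[Ka] L. H. Kauffman, *State models and the Jones polynomial*, Topology **26** (1987).

[KL] E. Kalfagianni and C. R. S. Lee, *Jones diameter and crossing number of knots*, Adv. Math. **417** (2023).

[LEC] A. Lempel, S. Even and I. Cederbaum, *An algorithm for planarity testing of graphs*, in: Theory of Graphs (Rome, 1966), Gordon and Breach, 1967.

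[LNO] M. Lee, S. No and S. Oh, *Arc index of spatial graphs*, J. Graph Theory **90** (2019).

[Mk] H. Murakami, *On derivatives of the Jones polynomial*, Kobe J. Math. **3** (1986).

[Mo] H. R. Morton, *Seifert circles and knot polynomials*, Math. Proc. Cambridge Philos. Soc. **99** (1986).

[MP] *On minimal projections of Seifert surfaces*, preprint, arXiv:2612.10656.

[Mu] K. Murasugi, *Jones polynomials and classical conjectures in knot theory*, Topology **26** (1987).

[PV] M. Polyak and O. Viro, *On the Casson knot invariant*, J. Knot Theory Ramifications **10** (2001).

[Ru] L. Rudolph, *Braided surfaces and Seifert ribbons for closed braids*, Comment. Math. Helv. **58** (1983).

[St1] A. Stoimenow, *Knots of genus one or on the number of alternating knots of given genus*, Proc. Amer. Math. Soc. **129** (2001).

[St2] A. Stoimenow, *Knots of (canonical) genus two*, Fund. Math. **200** (2008).

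[STV] A. Stoimenow, V. Tchernov and A. Vdovina, *The canonical genus of a classical and virtual knot*, Geom. Dedicata **95** (2002).

[Th] M. B. Thistlethwaite, *A spanning tree expansion of the Jones polynomial*, Topology **26** (1987).
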